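\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ch}{ch}

\begin{document}
\title[Local-to-global bounds for Alexander polynomials]{Sharp Local-to-Global Bounds for Alexander Polynomials of Hypersurface Complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V\subset\CP^{n+1}$ be a reduced hypersurface of degree $d$ with global Alexander polynomials $\delta_i(t)$, $1\le i\le n$. For arbitrary singularities we prove that $\delta_i$ divides an explicit product of top local Alexander polynomials of the singular strata lying in one component of $V$. We then determine how singular $V$ must be for $\delta_i$ to be non-trivial, when $\dim\Sing V\le n-i$. For isolated singularities and $d\ge3$, the least total Tjurina number compatible with $\delta_n\ne1$ is exactly $(d-1)^{(n+1)/2}$ if $n$ is odd, and exactly $(d-1)^{n/2}(d-d/p)$ if $n$ is even, where $p$ is the least prime factor of $d$. We give applications to the defect of a hypersurface and to Milnor fibers of arrangements.
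\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Alexander polynomials of a projective hypersurface are global invariants, but each of their roots has to be produced by a singularity. This paper makes that principle quantitative in two ways. We bound the multiplicity of a root by local data, and we find the least amount of singularity that can produce a root at all.

Let $V\subset\CP^{n+1}$, $n\ge1$, be a reduced hypersurface of degree $d$. Let $H$ be a generic hyperplane, $\U=\CP^{n+1}-(V\cup H)$, and $\U^c$ the infinite cyclic cover of $\U$ defined by the total linking number. For $i\le n$ the module $H_i(\U^c;\Q)$ is torsion over $\Q[t,t^{-1}]$. Its order is the global Alexander polynomial $\delta_i(t)$.

For isolated singularities, Libgober \cite{Li} showed that $\delta_n$ divides, up to a power of $t-1$, the product of the local Alexander polynomials. Maxim \cite[Theorem 4.2]{Max} treated arbitrary singularities. He showed that every \emph{prime factor} of $\delta_i$ divides one of the local polynomials $\xi^s_l$ of an $s$-dimensional stratum in a fixed component $V_1$ of $V$, where $n-i\le s\le n$ and $2n-2s-i\le l\le n-s$. Results of this kind were later proved for other ambient spaces and other coefficients \cite{DL,LM,MW}. Liu \cite[Theorem 1.4]{Liu} reduced the range to $l=n-s$, and obtained information on multiplicities, assuming that the nearby cycle complex splits.

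Our first result is a divisibility of polynomials, and needs no such assumption. For a stratum $S$ of dimension $s$, let $\xi_S=\xi^s_{n-s}$ be its top local polynomial. Let $\chi_i(S)$ be the absolute value of the Euler characteristic of a generic affine slice of $S$, as defined in Section 2.2.

\begin{thm}[see Theorem \ref{A}]
For every reduced $V$, every irreducible component $V_1$ and every $1\le i\le n$,
\[
\delta_i(t)\quad\text{divides}\quad\prod_{\substack{S\subset V_1\\ n-i\le\dim S\le n-1}}\xi_S(t)^{\chi_i(S)}.
\]
\end{thm}

No correcting power of $t-1$ is needed. Every dimension in the stated range is necessary, and the exponents are asymptotically optimal (Example \ref{ex1}). That top local polynomials suffice for the prime factors is in line with the consequences of perversity found by Dimca and Saito \cite{DS1}. The new point is the control of multiplicities.

All these theorems allow a single node to account for a root of $\delta_n$, however large $d$ is. Our second result gives the true threshold.

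\begin{thm}[see Theorem \ref{B} and Corollary \ref{min}]
Let $d\ge3$, and let $p$ be the least prime factor of $d$. Among all hypersurfaces of degree $d$ in $\CP^{n+1}$ with isolated singularities and $\delta_n\ne1$, the minimum of the total Tjurina number is
\[
(d-1)^{(n+1)/2}\quad(n\text{ odd}),\qquad\qquad (d-1)^{n/2}\Bigl(d-\frac dp\Bigr)\quad(n\text{ even}).
\]
\end{thm}

Theorem \ref{B} is more precise. It gives a bound for each order of the root, counts only the singularities whose local polynomial has that root, and applies to $\delta_i$ whenever $\dim\Sing V\le n-i$.

Sharp thresholds were previously available for nodal hypersurfaces. Cheltsov found them for threefolds and for double solids \cite{Ch1,Ch2}. Kloosterman \cite{Kl1} showed that the Eisenbud--Green--Harris conjecture implies the bound $(d-1)^{(n+1)/2}$ for the number of nodes in every odd dimension, and a proof of that conjecture has recently appeared \cite{OAI}. For arbitrary isolated singularities, the best bound we know in all dimensions is Lindner's \cite{Lin}. It concerns the root $1$ and is linear in $d$: the total Tjurina number is at least $(d-n)/(n^2+3n+3)$, and at least $d-n$ if the singularities are weighted homogeneous.

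The paper is arranged as follows. Section 2 fixes notation and recalls the facts we use. Section 3 contains three tools: a concentration lemma for perverse sheaves, a construction that turns a root of $\delta_n$ into a small Artinian algebra with a non-zero component of high degree, and a Cayley--Bacharach inequality for such algebras. The main theorems are proved in Section 4, where we also say what remains open. Section 5 treats hyperplane arrangements, and Section 6 gives the examples that show sharpness.

\section{Alexander modules of hypersurface complements}

\subsection{Global invariants}
Put $N=n+1$. Let $f\in\C[x_0,\dots,x_N]$ define $V$, let $H=\{x_0=0\}$ and $X=\CP^N-H$, and let $g=f(1,x_1,\dots,x_N)$. The Milnor fiber $F=\{f=1\}$ carries the monodromy $x\mapsto\exp(2\pi\sqrt{-1}/d)\,x$. We write $\mult_\lambda$ for the multiplicity of a root $\lambda$, and use the following facts.

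\begin{itemize}
\item[(F1)] For $i\le n$ there is an isomorphism of modules $H_i(\U^c;\Q)\cong H_i(F;\Q)$ \cite[Section 6.2]{Liu}. So these modules are semisimple and killed by $t^d-1$, as in \cite{Max}, and $\delta_i$ does not depend on $H$.
\item[(F2)] The module $H_{n+1}(\U^c;\Q)$ is free of rank $\mu=(-1)^{n+1}\chi(\U)$ \cite[Corollary 3.10]{Max}.
\item[(F3)] If $\Lambda$ is a generic linear subspace of dimension $i+1$, then $V$ and $V\cap\Lambda$ have the same $\delta_i$ \cite[proof of Theorem 4.2]{Max}.
\end{itemize}

For a root of unity $\lambda$, let $\mathcal L_\lambda$ be the rank one local system on $\U$ with monodromy $\lambda$ around every component of $V$. By (F1), (F2) and universal coefficients,
\begin{equation}\label{uc}
\dim H^{n+1}(\U;\mathcal L_\lambda)=\mu+\mult_\lambda\delta_n .
\end{equation}
All our polynomials and monodromy operators are rational, so we need not distinguish $\lambda$ from $\lambda^{-1}$.

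\subsection{Local invariants}
Fix an algebraic Whitney stratification of $V$ with connected strata, in which the components of $V$ are unions of strata. Let $S$ be a stratum of dimension $s$. The local Milnor fiber $F_x$ at $x\in S$ has the homotopy type of a complex of dimension at most $n-s$. Let $\xi_S(t)$ be the characteristic polynomial of the monodromy on $H_{n-s}(F_x;\Q)$. Let $\nu_S(\lambda)\le\mult_\lambda\xi_S$ be the number of its Jordan blocks with eigenvalue $\lambda$. For the local complement $\U_x$, the Wang sequence gives
\begin{equation}\label{wang}
\dim H^{n-s+1}(\U_x;\mathcal L_\lambda)=\nu_S(\lambda),\qquad H^l(\U_x;\mathcal L_\lambda)=0\quad(l>n-s+1).
\end{equation}

Choose a dense affine Zariski open subset $S^\circ\subset S$. If $S$ is affine one may take $S^\circ=S$. For $s\ge n-i$ put
\[
\chi_i(S)=\bigl|\chi\bigl(S^\circ\cap\Lambda-H\bigr)\bigr|,
\]
where $H$ and the $(i+1)$-dimensional linear space $\Lambda$ are generic. In particular $\chi_i(S)=\deg\overline S$ if $s=n-i$.

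Suppose now that $\dim\Sing V\le n-i$. At a general point of an $(n-i)$-dimensional component $\Sigma$ of $\Sing V$, a general transversal slice has an isolated singularity. Let $\tau_\Sigma$ be its Tjurina number and $\xi_\Sigma$ its Alexander polynomial. Put
\[
\tau(V)=\sum_\Sigma\deg\Sigma\cdot\tau_\Sigma,\qquad
\tau_\lambda(V)=\sum_{\Sigma:\ \xi_\Sigma(\lambda)=0}\deg\Sigma\cdot\tau_\Sigma .
\]
For $i=n$, the number $\tau(V)$ is the total Tjurina number.

\subsection{Pole order}
Let $\iota$ be contraction with the Euler vector field, and give $x_k$ and $\dd x_k$ degree one. Write $\lambda=\exp(2\pi\sqrt{-1}\,\alpha)$, with $0<\alpha\le1$ and $\lambda^d=1$. The eigenspace $H^*(F;\C)_\lambda$ is the cohomology of the complex of forms
\begin{equation}\label{forms}
\eta/f^a,\qquad a\in\alpha+\Z,\quad \eta\text{ a homogeneous polynomial form of degree }ad,\quad\iota\eta=0 .
\end{equation}
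The Hodge filtration is contained in the pole order filtration. This is due to Deligne and Dimca \cite{DD} for $\lambda=1$; for general $\lambda$ see \cite{DS2} and \cite{Di}. Explicitly:
\begin{itemize}
\item[(F4)] Every class in the $p$-th step of the Hodge filtration of $H^n(F;\C)_\lambda$ is represented by a closed form \eqref{forms} with $a=n-p+\alpha$.
\end{itemize}

\section{Perverse sheaves, syzygies and Cayley--Bacharach}

\subsection{A concentration lemma}
The following is a form of Beilinson's basic lemma \cite{Be}; compare \cite[Lemma 3.1]{Liu}. A subscript $!$ denotes extension by zero to $X$.

\begin{lemma}\label{conc}
Let $Y\subset\CP^N$ be a locally closed affine subvariety which is a union of strata of a Whitney stratification transversal to $H$. Let $\mathcal P$ be a perverse sheaf on $Y\cap X$, constructible for the induced stratification. Then $\HH^k(X;\mathcal P_!)=0$ for $k\neq0$.
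\end{lemma}

\begin{proof}
The complex $\mathcal P_!$ satisfies the support condition and $X$ is affine. So Artin's vanishing theorem \cite[\S4.1]{BBD} settles the case $k>0$.

Let $\kappa:X\to\CP^N$ and $\kappa':Y\cap X\to Y$ be the inclusions. Near a point of $H$, the stratification is a product with a disc normal to $H$. Hence $R\kappa_*\mathcal P_!$ has zero stalks outside $Y$ (compare \cite[Lemma 6.0.5]{Sch}), and
\[
\HH^k(X;\mathcal P_!)=\HH^k_c(Y;R\kappa'_*\mathcal P).
\]
The complex $R\kappa'_*\mathcal P$ satisfies the cosupport condition and $Y$ is affine. So the dual form of Artin's theorem settles the case $k<0$.
\end{proof}

\subsection{From a root to an Artinian algebra}
The link between pole order and Jacobian syzygies comes from the work of Dimca and Saito \cite{DS2,Di}. Artinian reduction is used for nodes in \cite{Kl1}, and Galois conjugation of the root is used for semi-weighted homogeneous singularities in \cite{Kl2}. Here the isolated singularities are arbitrary.

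\begin{prop}\label{alg}
Suppose that $V$ has isolated singularities. Let $\lambda$ be a root of $\delta_n$ of order $m$, and let $j$ be an integer prime to $m$. Then there are a rational number $a\le N/2$ with $a\equiv\pm j/m \pmod{\Z}$, and a graded algebra $A=\C[x_1,\dots,x_N]/I$, such that:
\begin{enumerate}
\item $I$ contains a regular sequence of $N$ forms of degree $d-1$;
\item $A$ is non-zero in degree $N(d-1)-ad$;
\item $\dim_\C A\le\tau_\lambda(V)$.
\end{enumerate}
\end{prop}

\begin{proof}
\textbf{Step 1. A class of small pole order.}
Since $\delta_n$ is rational, $\lambda_0=\exp(2\pi\sqrt{-1}\,j/m)$ is an eigenvalue on $H^n(F;\C)$. Let $(p,q)$ be a Hodge type occurring in its eigenspace. Then $(q,p)$ occurs in the eigenspace of $\overline\lambda_0$.

Suppose $m>1$ and write $\lambda_0=\exp(2\pi\sqrt{-1}\,\alpha)$ with $0<\alpha<1$. We have $p+q\ge n$, because $F$ is smooth. By (F4) there are non-zero classes with pole orders $n-p+\alpha$ and $n-q+1-\alpha$. The sum of these orders is at most $N$.

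Suppose $m=1$. The eigenspace is $H^n(\CP^N-V)$. Its part of weight $n$ is the image of $H^n(\CP^N)$, which is zero. So $p+q\ge n+1$, and the pole orders $n-p+1$ and $n-q+1$ again have sum at most $N$.

Among all closed $n$-forms \eqref{forms} which represent a non-zero class with eigenvalue $\lambda_0$ or $\overline\lambda_0$, choose $\eta/f^a$ with $a$ minimal. Then $0<a\le N/2$ and $a\equiv\pm j/m$.

\textbf{Step 2. A syzygy which is not of Koszul type.}
Put $\theta=\dd\eta$. Closedness means
\begin{equation}\label{closed}
f\,\theta=a\,\dd f\wedge\eta ,
\end{equation}
so $\dd f\wedge\theta=0$. Cartan's formula gives $\iota\theta=ad\,\eta$.

We claim that $\theta$ is not of the form $\dd f\wedge\omega$. Otherwise we may take $\omega$ to be a homogeneous $n$-form of degree $(a-1)d$. If $a\le1$, then $\omega=0$ and $\eta=0$, which is absurd. If $a>1$, then $ad\,\eta=d\cdot f\omega-\dd f\wedge\iota\omega$, and therefore
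\[
ad\,\frac{\eta}{f^a}-\frac1{a-1}\,\dd\Bigl(\frac{\iota\omega}{f^{a-1}}\Bigr)=\frac{d\cdot\omega-\dd(\iota\omega)/(a-1)}{f^{a-1}} .
\]
This contradicts the minimality of $a$, and proves the claim.

Write $\theta=\sum_k(-1)^k\rho_k\,\dd x_0\wedge\dots\wedge\widehat{\dd x_k}\wedge\dots\wedge\dd x_N$ and $f_k=\partial f/\partial x_k$. Then
\[
\sum_{k=0}^N\rho_kf_k=0,\qquad\deg\rho_k=ad-N .
\]
Since $V\cap H$ is smooth, $f_1,\dots,f_N,x_0$ is a regular sequence. Let
\[
Q=\C[x_0,\dots,x_N]/(f_1,\dots,f_N).
\]
If $\rho_0$ were zero in $Q$, we could subtract Koszul relations and obtain a relation among $f_1,\dots,f_N$ alone. That relation would be of Koszul type too, against the claim. So $\rho_0\ne0$ in $Q$.

\textbf{Step 3. The support of the syzygy.}
Let $Z\subset X$ be the finite scheme defined by the annihilator of $\rho_0$ in $Q$. This ideal contains $f_0$. By Euler's relation, $Z$ is supported on $\Sing V$, and its length at each point is at most the Tjurina number there.

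Let $x$ be a singular point whose local polynomial does not vanish at $\lambda$. Being rational, that polynomial does not vanish at $\exp(\pm2\pi\sqrt{-1}\,a)$ either. Restrict the forms to the chart $x_0=1$, where $\theta=\rho_0\,\dd x_1\wedge\dots\wedge\dd x_N$. For a horizontal family of $n$-cycles $c(z)$ in the local Milnor fibers $\{g=z\}$, put $J_c(z)=\int_{c(z)}\eta$. Then $J_c'(z)=\int_{c(z)}\theta/\dd g$, and \eqref{closed} gives $zJ_c'=aJ_c$. So $J_c(z)$ is a constant multiple of $z^a$.

If one of these constants were non-zero, $c\mapsto J_c$ would be an eigenvector of the local monodromy with eigenvalue $\exp(2\pi\sqrt{-1}\,a)$. Hence all periods of $\theta/\dd g$ vanish. By the theorem of Brieskorn and Sebastiani \cite{Br,Se}, a holomorphic $N$-form with this property lies in $\dd g\wedge\dd\Omega^{N-2}_x$. So $\rho_0$ lies in the local ideal $(f_1,\dots,f_N)$, and $x\notin Z$. We conclude that
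\[
\deg Z\le\tau_\lambda(V).
\]

\textbf{Step 4. Artinian reduction.}
In $Q$ write $\rho_0=x_0^k\rho$, with $\rho$ homogeneous and not in $x_0Q$. Since $x_0$ is a non-zero-divisor, $\rho$ and $\rho_0$ have the same annihilator, and $\rho Q/x_0\rho Q$ has dimension $\deg Z$.

The algebra $\overline Q=Q/x_0Q$ is an Artinian complete intersection with socle in degree $N(d-2)$. Let $A=\overline Q/\mathrm{Ann}(\rho)$, which satisfies (1). Up to a shift, $A\cong\rho\overline Q$, and this is a quotient of $\rho Q/x_0\rho Q$. That gives (3). The non-zero ideal $\rho\overline Q$ contains the socle, so $A$ is non-zero in degree
\[
N(d-2)-\deg\rho\ \ge\ N(d-2)-(ad-N)=N(d-1)-ad .
\]
Since $A$ is generated in degree one, (2) follows.
\end{proof}

\subsection{A Cayley--Bacharach inequality}
The next statement is a consequence of the Eisenbud--Green--Harris conjecture \cite{EGH}, and hence of the preprint \cite{OAI}. We do not claim it as new. We include a short proof so that our theorems do not depend on that preprint. The idea of using linear forms with non-commutative coefficients, and of controlling ranks through a highly connected parameter space, is from \cite{OAI}. The matrices are those of generalized Clifford algebras, as in \cite{HUB}.

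\begin{prop}\label{CB}
Let $e\ge2$, $P=\C[x_1,\dots,x_N]$ and $A=P/I$, where $I$ is a homogeneous ideal whose forms of degree $e$ have no common zero in $\CP^{N-1}$. Suppose $A_\sigma\neq0$, where $\sigma=q(e-1)+b$ with $q\ge0$ and $0\le b\le e-2$. Then $\dim_\C A\ge e^q(b+1)$.
\end{prop}

\begin{proof}
Put $c=\dim A_e$ and $M=2c+2$. Let $E$ be the vector space of tuples $l=(l_{jk})$ of linear forms, with $1\le j\le M$ and $k\in\Z/e$. Define
\[
\Psi:E\to A_e,\qquad\Psi(l)=\sum_j\prod_kl_{jk}.
\]
Let $B$ be the set of points of $\Psi^{-1}(0)$ at which $\Psi$ is a submersion. It is a smooth quasi-affine variety of codimension $c$ in $E$.

\textbf{Step 1. $B$ is $2M$-connected, and the forms $l_{1k}$ take all values on $B$.}
Let $\varphi\ne0$ be a functional on $A_e$. We first show that
\[
Z_\varphi=\{(l_1,\dots,l_{e-1}):\ \varphi(l_0l_1\cdots l_{e-1})=0\text{ for all }l_0\in P_1\}
\]
has codimension at least two. If not, the multilinear polynomial $\varphi(l_0\cdots l_{e-1})$ has a non-constant factor not involving $l_0$, so it is reducible. Its irreducible factors involve disjoint sets of the arguments $l_k$. By symmetry, the resulting partition is invariant under all permutations, so its parts are singletons. Thus $\varphi$ is a multiple of evaluation at a non-zero point. That point is a common zero of $I_e$, a contradiction.

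Put $w_j=\prod_{k\ne0}l_{jk}$. Let $\Omega$ be the set of tuples $(l_{jk})_{k\ne0}$ for which $\sum_jP_1w_j$ maps onto $A_e$. Its complement is the union of the sets $(Z_\varphi)^M$, so it has codimension at least $2M-c+1$. Recall that removing a closed subvariety of codimension $\kappa$ from a smooth variety does not change $\pi_k$ for $k\le2\kappa-2$. Hence $\Omega$ is $2M$-connected.

The part of $\Psi^{-1}(0)$ lying over $\Omega$ is a vector bundle over $\Omega$, and is open in $B$. Its complement in $B$ has codimension at least $2M-2c+1\ge M+1$. So $B$ is $2M$-connected.

Finally, prescribe the $l_{1k}$. By the same codimension count, we can choose $w_2,\dots,w_M$ so that $\sum_{j\ge2}P_1w_j$ maps onto $A_e$. We can then solve $\Psi(l)=0$ for the $l_{j0}$, $j\ge2$.

\textbf{Step 2. The matrices.}
Let $\zeta=\exp(2\pi\sqrt{-1}/e)$, let $(v_k)_{k\in\Z/e}$ be a basis of $\C^e$, and put $W=(\C^e)^{\otimes M}$. Define operators on the $j$-th factor by
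\[
D_jv_k=\zeta^kv_k,\qquad T_jv_k=v_{k+1},\qquad C_jv_k=l_{jk}v_{k+1},
\]
and set
\[
L(l)=\sum_{j=1}^MD_1\cdots D_{j-1}C_j\ \in\ \End(W)\otimes P_1 .
\]
The summands $Y_j$ satisfy $Y_{j'}Y_j=\zeta Y_jY_{j'}$ for $j<j'$. The quantum binomial formula gives $L(l)^e=\sum_jY_j^e=\bigl(\sum_j\prod_kl_{jk}\bigr)\mathrm{id}$. So for $l\in B$ we have $L(l)^e=0$ in $\End(W)\otimes A$.

Let $\widetilde G\subset GL(W)$ be the finite group generated by the $D_j$ and $T_j$. Its quotient by scalars is $G=(\Z/e)^{2M}$. Conjugating $L(l)$ by $D_j$ multiplies the forms $l_{jk}$ by $\zeta$. Conjugating by $T_j$ permutes them cyclically, and multiplies the $l_{j'k}$ with $j'>j$ by $\zeta^{-1}$. So $G$ acts on $E$ preserving $\Psi$ and $B$, and the map $l\mapsto L(l)$ is equivariant.

\textbf{Step 3. Divisibility of ranks.}
Put $r=q+1$. Let $\mathcal E$ be a $\widetilde G^r$-equivariant coherent sheaf on $B^r$, on which the scalar subgroups act as they do on $W^{\otimes r}$. We claim that
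\[
e^{Mr}=\dim W^{\otimes r}\quad\text{divides}\quad\rank\mathcal E .
\]
Since $B^r$ is smooth and quasi-affine, $\mathcal E$ has a finite resolution by vector bundles of the same kind. So we may assume that $\mathcal E$ is a vector bundle, with an invariant connection.

Let $\Z^{2M}\to G$ send the standard generators to the $D_j$ and $T_j$. By Step 1 and obstruction theory, there is a smooth equivariant map $u:\mathbb R^{2M}\to B$. Pull $\mathcal E$ back by $u^r$. The unit translations of $\mathbb R^{2Mr}$ lift to this bundle. The lifts commute, except for $Mr$ disjoint pairs, each with commutator $\zeta^{\pm1}$.

On the trivial line bundle over $\mathbb R^2$, consider the lifted translations
\[
(s,t,z)\mapsto(s+1,t,\exp(2\pi\sqrt{-1}\,t/e)z),\qquad(s,t,z)\mapsto(s,t+1,z).
\]
They have commutator $\zeta^{\pm1}$ and preserve the connection $\dd-(2\pi\sqrt{-1}/e)\,s\,\dd t$. Tensor $(u^r)^*\mathcal E$ with this line bundle or its dual, once for each pair, so as to cancel the commutators. The result descends to the torus $\mathbb T=\mathbb R^{2Mr}/\Z^{2Mr}$. Chern characters are integral on a torus, so
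\begin{equation}\label{int}
\int_{\mathbb T}(u^r)^*\ch(\mathcal E)\wedge\exp(\beta)\in\Z,\qquad\text{where }\ \beta=\frac1e\sum_{k=1}^{Mr}\pm\,\dd s_k\wedge\dd t_k .
\end{equation}

The form $\ch(\mathcal E)$ is $G^r$-invariant. The map $H^*(B;\C)^G\to H^*(\mathbb R^{2M}/\Z^{2M};\C)$ vanishes in degrees $1,\dots,2M$ by Step 1, and in higher degrees for reasons of dimension. By the K\"unneth formula, the terms of positive degree of $(u^r)^*\ch(\mathcal E)$ are exact on $\mathbb T$. Hence the integer \eqref{int} equals $\pm\rank\mathcal E/e^{Mr}$, which proves the claim.

\textbf{Step 4. Conclusion.}
At a point $(l^1,\dots,l^r)$ of $B^r$, let $L_i\in\End(W^{\otimes r})\otimes A_1$ be $L(l^i)$ acting on the $i$-th factor. The $L_i$ commute, and $L_i^e=0$. Choose a functional $\Phi\ne0$ on $A_\sigma$, and put
\[
\Theta=\Phi\bigl(L_1^{e-1}\cdots L_q^{e-1}L_r^{\,b}\bigr).
\]
This is an equivariant endomorphism of the trivial bundle on $B^r$ with fiber $W^{\otimes r}$.

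For $h<e$, the entry of $L(l)^h$ from $v_0\otimes v_0\otimes\dots\otimes v_0$ to $v_h\otimes v_0\otimes\dots\otimes v_0$ is $l_{10}l_{11}\cdots l_{1,h-1}$. By Step 1, one entry of $\Theta$ therefore takes the value of $\Phi$ on any prescribed product of $\sigma$ linear forms. So $\Theta\ne0$. By Step 3, the image of $\Theta$ has full rank. Fix a point of $B^r$ at which $\Theta$ is invertible.

Let $\gamma$ run over the multi-indices with $0\le\gamma\le\gamma^*=(e-1,\dots,e-1,b)$. We show that
\[
\bigoplus_\gamma W^{\otimes r}\to W^{\otimes r}\otimes A,\qquad(y_\gamma)\mapsto\sum_\gamma L^\gamma y_\gamma
\]
is injective. Take a non-trivial relation, which we may assume homogeneous. Among the $\gamma$ with $y_\gamma\ne0$, choose $\gamma'$ with the largest last entry. Every other such $\gamma$ exceeds $\gamma'$ in one of the first $q$ entries, so $L^{\gamma^*-\gamma'}$ kills its term. We obtain $L^{\gamma^*}y_{\gamma'}=0$, and so $\Theta y_{\gamma'}=0$, a contradiction. Comparing dimensions gives $e^q(b+1)\le\dim A$.
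\end{proof}

\section{The Main Theorems}

We begin with divisibility. As in \cite{CDO,Max}, the restriction to one component comes from Artin vanishing on its complement.

\begin{thm}\label{A}
Let $V\subset\CP^{n+1}$ be a reduced hypersurface, $V_1$ an irreducible component, and $1\le i\le n$. For every root $\lambda$ of $\delta_i$,
\[
\mult_\lambda\delta_i\ \le\ \sum_S\chi_i(S)\,\nu_S(\lambda),
\]
where $S$ runs over the strata in $V_1$ with $n-i\le\dim S\le n-1$. In particular, $\delta_i$ divides $\prod_S\xi_S^{\chi_i(S)}$.
\end{thm}

\begin{proof}
A generic linear section preserves the transversal types of the strata that it meets. By (F3) we may therefore assume $i=n$. By (F1) we may choose $H$ transversal to a Whitney refinement in which every $S^\circ$ is a union of strata. Write $h^0$ for $\dim\HH^0(X;-)$.

Let $\mathcal K$ be the derived direct image of $\mathcal L_\lambda[n+1]$ under the affine inclusion $\U\to X$. It is perverse, and $h^0(\mathcal K)=\mu+\mult_\lambda\delta_n$ by \eqref{uc}.

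\textbf{Step 1.} We construct a complex $\mathcal C$ supported on $V_1\cap X$ such that:
\begin{itemize}
\item[(a)] $\mult_\lambda\delta_n\le h^0(\mathcal C)$;
\item[(b)] $\mathcal C$ vanishes on the strata of dimension $n$;
\item[(c)] on a stratum $S\subset V_1$ of dimension $s<n$, the sheaves $\mathcal H^l\mathcal C$ are locally constant, vanish for $l>-s$, and have rank $\nu_S(\lambda)$ for $l=-s$.
\end{itemize}

Suppose $\lambda\ne1$, and take $\mathcal C=\mathcal K|_{V_1\cap X}$. Property (b) holds because $\mathcal L_\lambda$ has non-trivial monodromy around $V_1$, and (c) is \eqref{wang}. Apply Lemma \ref{conc} with $Y=\CP^N-V_1$. The hypercohomology of $(\mathcal K|_{X-V_1})_!$ is concentrated in degree $0$. Euler characteristics with and without compact supports agree, so its dimension is $(-1)^{n+1}\chi(\U)=\mu$. The triangle $(\mathcal K|_{X-V_1})_!\to\mathcal K\to\mathcal C$ now gives (a).

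Suppose $\lambda=1$. The simple perverse sheaf $\C_X[n+1]$ embeds in $\mathcal K$. Let $\mathcal K'$ be the quotient, so that $h^0(\mathcal K')=h^0(\mathcal K)$. Put $\mu_1=(-1)^{n+1}\chi(X-V_1)$. Lemma \ref{conc}, applied to the restrictions of $\mathcal K'$ and of $\C_X[n+1]$, gives
\[
h^0\bigl((\mathcal K'|_{X-V_1})_!\bigr)=\mu-\mu_1,\qquad
\dim H^n(V_1\cap X)=\dim H^{n+1}(X,V_1\cap X)=\mu_1 .
\]
The complex $\mathcal K'$ has no cohomology sheaves below degree $-n$. If $g_1$ is a reduced equation of $V_1\cap X$, the class of $\dd g_1/g_1$ is a section of $\mathcal H^{-n}\mathcal K'$. It defines a morphism
\[
\C_{V_1\cap X}[n]\to\mathcal K'|_{V_1\cap X},
\]
which is an isomorphism at the smooth points of $V$. Let $\mathcal C$ be its cone. Then (b) holds. Also $\mathcal H^l\mathcal C=\mathcal H^l\mathcal K|_{V_1\cap X}$ for $l>-n$, which gives (c). Finally
\[
h^0(\mathcal K)\le(\mu-\mu_1)+\mu_1+h^0(\mathcal C),
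\]
which gives (a).

\textbf{Step 2.} Filtering $\mathcal C$ by strata and by cohomology sheaves, we get
\[
h^0(\mathcal C)\le\sum_S\sum_{l\le-\dim S}\dim H^{-l}\bigl(X;(\mathcal H^l\mathcal C|_{S\cap X})_!\bigr).
\]
By Artin's theorem, a constructible sheaf on $X$ with support of dimension at most $s$ has no cohomology above degree $s$. So for a stratum of dimension $s$ only the term $l=-s$ remains.

Let $\mathcal G=\mathcal H^{-s}\mathcal C|_{S\cap X}$. Since $\dim(S-S^\circ)<s$, the same vanishing shows that $H^s(X;\mathcal G_!)$ is a quotient of $H^s(X;(\mathcal G|_{S^\circ\cap X})_!)$. By Lemma \ref{conc} with $Y=S^\circ$, the latter is the only non-zero cohomology group of its sheaf. Its dimension is therefore
\[
\rank\mathcal G\cdot|\chi(S^\circ\cap X)|=\nu_S(\lambda)\,\chi_n(S).
\]
Summing over $S$ and using (a) completes the proof.
\end{proof}

\emph{Note.} A stratum of smooth points of $V$ has $\xi_S=1$ when $\dim S<n$. So only singular strata contribute. For isolated singularities we obtain that $\delta_n$ divides $\prod_{x\in V_1\cap\Sing V}\xi_x$.

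We turn to the threshold.

\begin{thm}\label{B}
Let $V\subset\CP^{n+1}$ be a reduced hypersurface of degree $d\ge3$. Let $1\le i\le n$, and assume $\dim\Sing V\le n-i$. If $\lambda$ is a root of $\delta_i$ of order $m$, then
\[
\tau_\lambda(V)\ \ge\
\begin{cases}
(d-1)^k & \text{if } i=2k-1,\ m=1,\\
(d-1)^k\,(1+jd/m) & \text{if } i=2k-1,\ m>1,\\
(d-1)^k\,(d-d/m) & \text{if } i=2k,\ m>1,\\
2(d-1)^{k+1} & \text{if } i=2k,\ m=1.
\end{cases}
\]
In the second line, $j$ is the largest integer prime to $m$ with $j\le m/2$. The first and third bounds are attained for all $n$, $i$ and $d$, the third for every divisor $m>1$ of $d$.
\end{thm}

\begin{proof}
Cutting by a generic $\CP^{i+1}$ preserves both $\delta_i$ and $\tau_\lambda$. So we may assume that $i=n$ and that the singularities are isolated. Apply Proposition \ref{alg}, with $j$ as stated in the second case and with $j=1$ in the others. The conditions $a\le N/2$ and $a\equiv\pm j/m$ give the following estimates.
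\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c}
N & m & a\text{ is at most} & N(d-1)-ad\text{ is at least}\\ \hline
2k & 1 & k & k(d-2)\\
2k & >1 & k-j/m & k(d-2)+jd/m\\
2k+1 & >1 & k+1/m & k(d-2)+(d-d/m-1)\\
2k+1 & 1 & k & (k+1)(d-2)+1
\end{array}
\]
Each entry of the last column has the form $q(d-2)+b$ with $0\le b\le d-2$. The algebra $A$ is non-zero in that degree, because it is generated in degree one. Proposition \ref{CB} with $e=d-1$ gives
\[
\tau_\lambda(V)\ge\dim A\ge(d-1)^q(b+1),
\]
which is the stated bound in each case. Sharpness is shown in Example \ref{ex2}.
\end{proof}

\begin{cor}\label{min}
Let $d\ge3$, and let $p$ be the least prime factor of $d$. Among the reduced hypersurfaces of degree $d$ in $\CP^{n+1}$ with $\dim\Sing V\le n-i$ and $\delta_i\ne1$, the minimum of $\tau(V)$ is $(d-1)^k$ if $i=2k-1$, and $(d-1)^k(d-d/p)$ if $i=2k$.
\end{cor}

\begin{proof}
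The order $m$ divides $d$ by (F1). The least bound in Theorem \ref{B} occurs for $m=1$ if $i$ is odd, and for $m=p$ if $i$ is even. In Example \ref{ex2} these bounds are attained with $\tau=\tau_\lambda$.
\end{proof}

The case $\lambda=1$ extends Cheltsov's bound \cite{Ch1} to all isolated singularities and all dimensions, and improves Lindner's bound \cite{Lin}.

\begin{cor}
Let $V\subset\CP^{n+1}$ have degree $d\ge3$ and isolated singularities. Suppose that $V$ has defect, that is, $b_{n+1}(V)>b_{n+1}(\CP^{n+1})$. Then $\tau(V)\ge(d-1)^{(n+1)/2}$ if $n$ is odd, and $\tau(V)\ge2(d-1)^{n/2+1}$ if $n$ is even.
\end{cor}

\begin{proof}
The map $H^{n+1}(\CP^{n+1};\Q)\to H^{n+1}(V;\Q)$ is injective, and its cokernel embeds in $H^{n+2}_c(\CP^{n+1}-V;\Q)$. This group is dual to $H^n(\CP^{n+1}-V;\Q)=H^n(F;\Q)_1$. So $\delta_n(1)=0$, and Theorem \ref{B} applies.
\end{proof}

\emph{Note.} Two questions remain open. First, we do not claim that the second and fourth bounds of Theorem \ref{B} are optimal in general. Second, unlike Theorem \ref{A}, Theorem \ref{B} says nothing when $\dim\Sing V>n-i$. The number $(d-1)^{n+1}-\mu$ is defined for every $V$, and equals the total Milnor number when the singularities are isolated. It is natural to ask whether $\delta_n\ne1$ always forces this number to be at least the minimum in Corollary \ref{min}. For isolated singularities this follows from the corollary. We have not been able to prove it in general.

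\section{On the Milnor fiber of a hyperplane arrangement}

By (F1), Theorem \ref{A} applies to the Milnor fiber of any reduced homogeneous polynomial, and it refines \cite[Proposition 5.1]{Max}. For hyperplanes the exponents become combinatorial.

Let $\mathcal A$ be an arrangement of hyperplanes in $\CP^n$ whose total intersection is empty. Let $P_q(t)$ be the characteristic polynomial of the monodromy on the $q$-th homology of its Milnor fiber. For a flat $K$ of codimension $c(K)$, let $M^K$ be the complement in $K$ of the hyperplanes not containing $K$. Let $P_K(t)$ be the characteristic polynomial on $H_{c(K)-1}$ of the Milnor fiber of the subarrangement of hyperplanes containing $K$.

\begin{prop}
For every $Y_1\in\mathcal A$ and every $1\le q\le n-1$,
\[
P_q(t)\quad\text{divides}\quad\prod_{\substack{K\subset Y_1\\ 2\le c(K)\le q+1}}P_K(t)^{\,b_{q+1-c(K)}(M^K)} .
\]
\end{prop}

\begin{proof}
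The sets $M^K$ are affine and form a Whitney stratification, with top local polynomials $P_K$. A generic $\CP^{q+1}$ cuts $M^K$ in an arrangement complement of dimension $h=q+1-c(K)$. By the minimality theorem of Dimca and Papadima \cite{DP}, removing a generic hyperplane from this section leaves a space with Euler characteristic $\pm b_h(M^K)$. Now apply Theorem \ref{A}.
\end{proof}

For $q=1$ this is the familiar bound by the multiple points on one line (compare \cite{CDO}).

\section{Examples}

\begin{example}[The range and the exponents in Theorem \ref{A}]\label{ex1}
If $V$ is the cone over a smooth hypersurface, then $\delta_n$ is the local polynomial of the vertex. So zero-dimensional strata are needed, and their exponent is exact.

Now let $1\le s\le n-1$ and $k\ge3$. Put
\[
f=f_1f_2,\qquad f_1=x_0^k+\dots+x_{n-s}^k,\qquad f_2=y_0^k+\dots+y_s^k .
\]
Let $V_1$ be a component of $\{f_1=0\}$, and let $\lambda\ne1$ be a $k$-th root of unity. On the top homology of the Fermat Milnor fiber in $c$ variables, $\lambda$ has multiplicity $m_c=((k-1)^c-(-1)^c)/k$.

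The complement of $\{f=0\}$ in $\C^{n+2}$ is the product of the complements of $\{f_1=0\}$ and $\{f_2=0\}$. The K\"unneth formula and the Wang sequence give
\[
\mult_\lambda\delta_n=m_{n-s+1}\,m_{s+1}>0 .
\]

Let $S=\{x=0,\ f_2\ne0\}$, an affine stratum of dimension $s$. At every point of $V_1-S$, the local equation of $V$ is a coordinate times a function of the other coordinates, so the local monodromy is trivial. Thus $S$ is the only stratum in $V_1$ with eigenvalue $\lambda$, and strata of dimension $s$ cannot be omitted from the theorem.

Moreover $\nu_S(\lambda)=m_{n-s+1}$ and $\chi_n(S)=(k-1)^s$. The ratio of the true multiplicity to the bound is $m_{s+1}/(k-1)^s$, which tends to $1$ as $k\to\infty$. Taking cones gives the same conclusions for $i<n$.
\end{example}

\begin{example}[Equality in Theorem \ref{B}]\label{ex2}
Taking cones reduces us to $i=n$. Choose general linear forms $\ell_1,\dots,\ell_k$ and general forms $g_1,\dots,g_k$ of degree $d-1$. If $n=2k$, also choose a divisor $m>1$ of $d$ and a general form $u$ of degree $d/m$. Put
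\[
f=\sum_{j=1}^k\ell_jg_j\quad(n=2k-1),\qquad\qquad f=\sum_{j=1}^k\ell_jg_j+u^m\quad(n=2k).
\]
In both cases $f=G\circ\psi$, where $\psi:\C^{n+2}\to\C^{n+1}$ has the chosen forms as components, and $G=\sum y_jz_j$ or $G=\sum y_jz_j+w^m$.

By Bertini's theorem, $V$ is smooth away from the common zeros of the $\ell_j$ (and of $u$). On that locus $\dd f=\sum g_j\,\dd\ell_j$. So $\Sing V$ is the transversal complete intersection $\{\psi=0\}$. It consists of $(d-1)^k$ nodes in the first case, and of $(d-1)^kd/m$ points of type $A_{m-1}$ in the second. Hence $\tau(V)$ equals $(d-1)^k$ and $(d-1)^k(d-d/m)$, respectively.

The restriction of $\psi$ to a generic hyperplane through the origin is finite and surjective. So the corresponding section of $F$ is a finite branched cover of $\{G=1\}$, and
\[
\psi^*:H^n(\{G=1\};\C)\to H^n(F;\C)
\]
is injective. This map commutes with monodromy, since $G$ is weighted homogeneous for the degrees of the components of $\psi$. The eigenvalues on the source are $1$ in the first case, and all $m$-th roots of unity other than $1$ in the second. Thus $\delta_n$ has a root of the required order, and equality holds in Theorem \ref{B}.
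\end{example}

\end{document}
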